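\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Multipartition identities for all affine Lie algebras]{Rogers-Ramanujan type multipartition identities for all affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multipartitions, Rogers-Ramanujan identities, Durfee dissections, affine Lie algebras, fermionic forms}
\subjclass[2020]{Primary~11P84, Secondary~05A17, 17B67}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DUR}{\mathsf{D}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
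\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{len}

\begin{document}

\begin{abstract}
For every affine Cartan matrix and every dominant integral weight of positive level, we define a set of multipartitions, with one component for each node, by a simultaneous Durfee dissection. We prove that its generating function is an infinite product. In types $A$, $D$ and $E$ the product is the principal character of the standard module divided by $(q;q)_\infty$. Thus, the Borodin product formula for cylindric partitions has a counterpart in all simply laced types and at all levels. Every principal character of the other affine types is obtained as well, in a variable $q^r$ and up to a factor that does not depend on the weight. The identities come with manifestly positive series and finite systems of $q$-difference equations. The proof evaluates a limit of fermionic forms along the null root in two ways.
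\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Rogers-Ramanujan identities and Durfee squares}
We write a partition as a weakly decreasing sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of nonnegative integers with finite sum $|\lambda|$, and we agree that $\lambda_0=\infty$. With $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, the first Rogers-Ramanujan identity reads
\begin{align}
\sum_{n\geq 0}\frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q;q^5)_\infty(q^4;q^5)_\infty}.
\label{RR}
\end{align}
The $n$-th summand counts the Young diagrams made of an $n\times n$ square and a partition to its right. So \eqref{RR} has the following meaning.
\begin{quotation}
The partitions of $N$ with no row below the Durfee square are as many as the partitions of $N$ with all parts congruent to $1$ or $4$ modulo $5$.
\end{quotation}

Andrews~\cite{And} extended this statement to all odd moduli by stacking several Durfee squares. We stack rectangles in several Young diagrams at once, one for each node of an affine Dynkin diagram. The Cartan matrix determines the heights of the rectangles from their widths.

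\subsection{The main result}\label{mainse}
Let $A=(a_{il})_{i,l\in I}$ be a generalized Cartan matrix (GCM) of affine type, twisted or not. Let $(d_i)_{i\in I}$ and $\delta=(\delta_i)_{i\in I}$ be the vectors of relatively prime positive integers such that $d_ia_{il}=d_la_{li}$ and $A\delta=0$. For $u,v\in\Z^I$, we put
\begin{align*}
u\cdot v=\sum_{i\in I}d_iu_iv_i,\qquad (u,v)=Au\cdot v=(v,u).
\end{align*}
Inequalities between vectors are understood componentwise, and $\one=(1,\dots,1)$. Throughout, we fix a nonzero vector $k\in\Z^I_{\geq 0}$ and put $K=k\cdot\delta$.

A multipartition is a family $\bl=(\lambda^{(i)})_{i\in I}$ of partitions, and its size is $|\bl|=\sum_i d_i|\lambda^{(i)}|$. For symmetric $A$, all $d_i$ are $1$ and this is the usual size.

A configuration is a sequence $\bb=(\beta_1,\beta_2,\dots)$ of vectors $\beta_j=(\beta_{j,i})_{i\in I}\in\Z^I$ such that $\beta_1\geq\beta_2\geq\cdots$ and $\beta_j=0$ for large $j$. We put $|\bb|=\sum_j\beta_j$ and $m_j=\beta_j-\beta_{j+1}$. For $j\geq 0$, we also put
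\begin{align}
p_j=k+A(\beta_{j+1}+\beta_{j+2}+\cdots),\qquad P_j=p_0+\dots+p_{j-1},
\label{pdef}
\end{align}
so that $P_0=0$. Consider the following two conditions.
\begin{enumerate}
\item[(D1)] $p_j\geq 0$ for all $j\geq 0$.
\item[(D2)] $\lambda^{(i)}_{P_{j,i}}\geq\beta_{j,i}\geq\lambda^{(i)}_{P_{j,i}+1}$ for all $i\in I$ and $j\geq 1$.
\end{enumerate}

\begin{Def}
A configuration $\bb$ is a dissection of a multipartition $\bl$ if (D1) and (D2) hold. We denote by $\DUR(A,k)$ (resp. $\DUR'(A,k)$) the set of multipartitions that have at least one (resp. exactly one) dissection.
\end{Def}

To picture this, stack left-justified rectangles of height $p_{j-1,i}$ and width $\beta_{j,i}$, for $j=1,2,\dots$, downward from the top of the Young diagram of $\lambda^{(i)}$. Then (D2) says that the lower right corner of each rectangle lies on the boundary path of the diagram. Since $p_j\cdot\delta=K$, condition (D1) confines the heights $p_j$ to a finite set.

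Let $\Delta_+(A)\subseteq\Z^I_{\geq0}$ be the set of positive roots of the affine Lie algebra $\mathfrak{g}(A)$, written in the basis of simple roots. We follow the conventions of~\cite{Kac}, and put
\begin{align*}
\Pi_{A,k}(q)=\frac{\prod_{\alpha\in\Delta_+(A)}\bigl(1-q^{(k+\one)\cdot\alpha}\bigr)^{\mult\alpha}}{\prod_{i\in I}(q^{d_i};q^{d_i})_\infty}.
\end{align*}

\begin{Thm}\label{main}
For every affine GCM $A$ and every nonzero $k\in\Z^I_{\geq0}$, we have
\begin{align*}
\sum_{\bl\in\DUR(A,k)}q^{|\bl|}=\Pi_{A,k}(q),\qquad
\sum_{\bl\in\DUR'(A,k)}q^{|\bl|}=(q^K;q^K)_\infty\,\Pi_{A,k}(q).
\end{align*}
\end{Thm}

\begin{Ex}
For $A=A^{(1)}_1$ and $k=(2,1)$, the product is the right hand side of \eqref{RR} divided by $(q;q)_\infty$, which is $1+2q+4q^2+7q^3+\cdots$. The bipartitions of size at most $3$ without a dissection are
\begin{align*}
(\emptyset,(1,1)),\quad(\emptyset,(2,1)),\quad((1),(1,1)),\quad((1,1,1),\emptyset).
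\end{align*}
The bipartition $(\emptyset,(1,1,1))$ has the dissection with $\beta_1=(0,1)$ and $\beta_2=0$. Its heights are $p_0=(0,3)$ and $p_1=p_2=\dots=(2,1)$.
\end{Ex}

\subsection{Lie theoretic interpretations}
Let $X$ be an affine GCM indexed by $I$, and put $n=|I|-1$. Let $V(\Lambda)$ be the standard $\mathfrak{g}(X)$-module of highest weight $\Lambda=\sum_ic_i\Lambda_i\neq0$. Its principal character $\chi_X(\Lambda;q)$ is the graded dimension of the vacuum space for the principal Heisenberg subalgebra~\cite{LW}. The numerator formula and the description of the exponents (see~\cite[\S10.10, \S14.3]{Kac}) give
\begin{align}
\chi_X(\Lambda;q)=\frac{1}{(q;q)_\infty^{n}}\prod_{\alpha\in\Delta_+({}^tX)}\bigl(1-q^{\sum_i(c_i+1)\alpha_i}\bigr)^{\mult\alpha},
\label{chi}
\end{align}
where the $\alpha_i$ are the coordinates of $\alpha$. The product in \eqref{RR} is the case $X=A^{(1)}_1$, $\Lambda=2\Lambda_0+\Lambda_1$.

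The Lepowsky-Wilson program looks for a sum side for each of the products \eqref{chi}. Tsuchioka~\cite[\S1.4]{Tsu} predicts that such a sum side should involve $n$-colored partitions, whatever the level is. He confirms this for two modules of level $3$ in type $A^{(1)}_2$. Theorem \ref{main} reaches all the products \eqref{chi} with $n+1$ colors.

\begin{Cor}\label{prin}
Let $A={}^tX$, $r=\max_id_i$ and $k_i=r(c_i+1)/d_i-1$. Then we have
\begin{align*}
\sum_{\bl\in\DUR(A,k)}q^{|\bl|}=\frac{(q^r;q^r)^n_\infty}{\prod_{i\in I}(q^{d_i};q^{d_i})_\infty}\,\chi_X(\Lambda;q^r).
\end{align*}
In particular, for $X=A^{(1)}_n,D^{(1)}_n,E^{(1)}_6,E^{(1)}_7,E^{(1)}_8$ and every $\Lambda$, we have
\begin{align}
\sum_{\bl\in\DUR(X,c)}q^{|\bl|}=\frac{\chi_X(\Lambda;q)}{(q;q)_\infty}.
\label{ADE}
\end{align}
\end{Cor}

Indeed, each $d_i$ divides $r$ in every affine type, and $(k+\one)\cdot\alpha=r\sum_i(c_i+1)\alpha_i$. For the twisted types $X=A^{(2)}_{2n-1},D^{(3)}_4,A^{(2)}_2$, the first formula reduces to $\chi_X(\Lambda;q^r)/(q;q)_\infty$ with $r=2,3,4$, respectively.

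In type $A^{(1)}_n$, the right hand side of \eqref{ADE} is the generating function of the cylindric partitions~\cite{GK} of profile $c$, by the Borodin product formula~\cite{Bor} (see also~\cite{FW}). So $\DUR(X,c)$ is a substitute for the cylindric partitions that is available in every type. The set $\DUR'(X,c)$ is analogous to the tight cylindric partitions of~\cite{KR}.

\subsection{Rogers-Ramanujan type series}\label{seriesse}
For $h\in\Z^I$ and $m\in\Z^I_{\geq0}$, we write
\begin{align*}
(q)_m=\prod_{i\in I}(q^{d_i};q^{d_i})_{m_i},\qquad
\qb{h+m}{m}=\prod_{i\in I}\frac{(q^{d_i(h_i+1)};q^{d_i})_{m_i}}{(q^{d_i};q^{d_i})_{m_i}}.
\end{align*}
For $h\geq0$, the latter is a product of Gaussian polynomials. The analytic form of Theorem \ref{main} is the following manifestly positive series.

\begin{Thm}\label{series}
With the sum taken over the configurations $\bb$ that satisfy (D1), we have
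\begin{align*}
\sum_{\bb}\frac{1}{(q)_{p_0}}\prod_{j\geq1}q^{p_{j-1}\cdot\beta_j}\qb{p_j+m_j}{m_j}=\frac{\Pi_{A,k}(q)}{(q^K;q^K)_\infty}.
\end{align*}
\end{Thm}

Like the generating functions of the cylindric partitions~\cite{CW}, this series is governed by a finite system of $q$-difference equations. Choose a node $0\in I$ with $\delta_0=1$, and let $\mathcal{P}$ be the finite set $(k+A\Z^I)\cap\Z^I_{\geq0}$. For $p,p'\in\mathcal{P}$, put
\begin{align*}
H_{p,p'}(x)=\sum_{\bb}x^{\beta_{1,0}}\prod_{j\geq1}q^{p_{j-1}\cdot\beta_j}\qb{p_j+m_j}{m_j},
\end{align*}
where $\bb$ satisfies (D1) and $(p_0,p_1)=(p,p')$. The series in Theorem \ref{series} is $\sum_{p,p'}H_{p,p'}(1)/(q)_p$.

\begin{Prop}\label{qdiff}
There are rational functions $T_{p,p',p''}(x)\in\Q(x,q)$, given by \eqref{Tdef} and depending only on $A,p,p',p''$, such that
\begin{align*}
H_{p,p'}(x)=\sum_{p''\in\mathcal{P}}T_{p,p',p''}(x)H_{p',p''}(xq^K).
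\end{align*}
\end{Prop}

Sum sides for \eqref{chi} have so far been found family by family. Beyond $A^{(1)}_1$, there are the $A^{(1)}_2$ identities of Andrews-Schilling-Warnaar~\cite{ASW}, which also carry the factor $1/(q;q)_\infty$, and those of Warnaar~\cite{War}. Huang-Lau-Ono~\cite{HLO} treat the balanced weights of $A^{(1)}_n$ at levels prime to $n+1$. Recent work in twisted types concerns $D^{(3)}_4$ at level $3$~\cite{Miz,Xia}, $A^{(2)}_{2n-1}$ at level $2$~\cite{TT} and $A^{(2)}_2$ at level $5$~\cite{CMP}.

Two other approaches reach all levels in classical families. One is the theory of perfect crystals~\cite{Pri,DoK,Han}, in which the number of colors grows with the level. The other is the family of Capparelli-Meurman-Primc-Primc identities, proved in~\cite{Yao}. Both compute specialized characters of the whole module. We are not aware of an earlier multipartition model for \eqref{chi} in the exceptional types at general level.

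Our method has several sources. Simultaneous Durfee dissections of multipartitions were considered by Bouwknegt~\cite{Bou}. Series of the shape in Theorem \ref{series}, with a Cartan matrix of finite type, are known as spinon character formulas~\cite{BLS,HKOTY}. They are limits of fermionic forms. We use an affine matrix instead, keep the weight fixed, and take the limit along the null root. The evaluation rests on Mozgovoy's factorization~\cite{Moz} of a fermionic form into the series of Hua~\cite{Hua} and Hausel~\cite{Hau}. It also uses an identity of the type ``$M=N$'', conjectured in~\cite{HKOTY,HKOTT} and proved for the simply laced finite types by Di Francesco-Kedem~\cite{DK}. We prove both in the form we need.

Our results do not settle the prediction of~\cite{Tsu} in its strict form. We use one color too many, which accounts for the factor $1/(q;q)_\infty$ in \eqref{ADE}. The number of summation variables in Theorem \ref{series} is unbounded, and we do not construct a basis of the vacuum space.

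\medskip

\noindent{\bf Organization of the paper.}
In \S\ref{durfee}, we determine all the dissections of a multipartition and relate the two sets of multipartitions to the series in Theorem \ref{series}. In \S\ref{ferm}, we establish the properties of fermionic forms. In \S\ref{final}, we take the limit and prove the results stated above.

\section{The Durfee dissections}\label{durfee}

\subsection{Preparations}
Since $A$ is affine, we have $(v,v)\geq0$ for $v\in\Z^I$, with equality only for $v\in\Z\delta$ (see~\cite[Chapter 4]{Kac}). We put
\begin{align*}
G(v)=k\cdot v+(v,v)/2.
\end{align*}

\begin{Lem}\label{aff}
Let $v\in\Z^I$.
\begin{enumerate}
\item If $Av\geq0$ or $Av\leq0$, then $v\in\Z\delta$.
\item Let $J\subsetneq I$. If $v_i\geq0$ for $i\notin J$ and $(Av)_i\geq0$ for $i\in J$, then $v\geq0$.
\item For each $B$, only finitely many $v\geq0$ satisfy $G(v)\leq B$.
\end{enumerate}
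\end{Lem}

\begin{proof}
(1) follows from $Av\cdot\delta=0$.

For (2), write $v=v^+-v^-$, where $v^\pm\geq0$ have disjoint supports. Then $v^-$ is supported in $J$ and $(v^+,v^-)\leq0$. Hence $0\leq(v,v^-)\leq-(v^-,v^-)$. Thus $v^-\in\Z\delta$, and $J\neq I$ forces $v^-=0$.

For (3), both terms of $G(v)$ are nonnegative. The bound on $k\cdot v$ bounds some coordinate $v_i$ with $k_i>0$. The bound on $(v,v)$ leaves finitely many classes modulo $\Z\delta$.
\end{proof}

\subsection{Uniqueness of the heights}

\begin{Lem}\label{uniq}
If $\bb$ and $\bb'$ are dissections of the same multipartition, then $\beta_j-\beta'_j\in\Z\delta$ for all $j$. In particular, they have the same heights $p_j$.
\end{Lem}

\begin{proof}
Put $\eta_j=\beta_j-\beta'_j$. By \eqref{pdef}, we have $P_j-P'_j=A\sum_{l}\min(j,l)\eta_l$. If $P_{j,i}<P'_{j,i}$, then (D2) gives
\begin{align*}
\beta_{j,i}\geq\lambda^{(i)}_{P_{j,i}+1}\geq\lambda^{(i)}_{P'_{j,i}}\geq\beta'_{j,i}.
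\end{align*}
The same holds with $\bb$ and $\bb'$ exchanged. So $(P_{j,i}-P'_{j,i})\eta_{j,i}\leq0$ for all $i,j$, and
\begin{align*}
0\geq\sum_j(P_j-P'_j)\cdot\eta_j=\sum_{j,l}\min(j,l)(\eta_j,\eta_l)=\sum_{s\geq1}\Bigl(\sum_{j\geq s}\eta_j,\sum_{j\geq s}\eta_j\Bigr).
\end{align*}
Thus, $\sum_{j\geq s}\eta_j\in\Z\delta$ for all $s$.
\end{proof}

\subsection{Blocks and slacks}
For the next lemma, we relax the assumptions on $\bb$ and $\bl$. Let $\bb$ be any finitely supported sequence in $\Z^I$ that satisfies (D1). For $j\geq0$, the $j$-th block of color $i$ is the set of integers $t$ with $P_{j,i}<t\leq P_{j+1,i}$. It has $p_{j,i}$ elements. Let each $(\lambda^{(i)}_t)_{t\geq1}$ be a finitely supported sequence of integers that is weakly decreasing on each block of color $i$ and zero outside these blocks.

For $j\geq1$, we define the slacks of $(\bl,\bb)$ by
\begin{align*}
s_j^+=\min_{i:\,p_{j-1,i}>0}\left\lfloor\frac{\lambda^{(i)}_{P_{j,i}}-\beta_{j,i}}{\delta_i}\right\rfloor,\qquad
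s_j^-=\min_{i:\,p_{j,i}>0}\left\lfloor\frac{\beta_{j,i}-\lambda^{(i)}_{P_{j,i}+1}}{\delta_i}\right\rfloor.
\end{align*}
Thus, $s_j^+$ compares $\beta_j$ with the last entries of the $(j-1)$-th blocks, and $s^-_j$ compares it with the first entries of the $j$-th blocks. The minima are over nonempty sets because $p_j\cdot\delta=K>0$. The slacks vanish for large $j$.

\begin{Lem}\label{slack}
The following are equivalent.
\begin{enumerate}
\item $\bl$ is a multipartition and $\bb$ is a dissection of it.
\item $\beta_{j+1,i}\leq\lambda^{(i)}_t\leq\beta_{j,i}$ whenever $t$ is in the $j$-th block of color $i$, where the upper bound is omitted for $j=0$.
\item $s_j^+\geq0$ and $s^-_j\geq0$ for all $j\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The implications (1)$\Rightarrow$(3)$\Rightarrow$(2) are immediate. Assume (2), and let $j\geq1$. If $p_{j,i}>0$, then $m_{j,i}\geq0$ by (2). If $p_{j,i}=0$, then $(Am_j)_i\geq0$ because
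\begin{align}
Am_j=p_{j-1}-2p_j+p_{j+1}.
\label{second}
\end{align}
Since $p_j\neq0$, Lemma \ref{aff} (2) gives $m_j\geq0$. So $\bb$ is a configuration. By (2) again, the entries with $t\leq P_{j,i}$ are at least $\beta_{j,i}$, and those with $t>P_{j,i}$ are at most $\beta_{j,i}$. Hence $\lambda^{(i)}$ is a partition and (D2) holds.
\end{proof}

Note that a multipartition with a dissection does vanish outside the blocks, by (D2) for large $j$.

\subsection{Generating functions}
Let $F(q)$ be the left hand side in Theorem \ref{series}. By \eqref{pdef}, we have
\begin{align}
\sum_{j\geq1}p_{j-1}\cdot\beta_j=G(|\bb|)+\sum_{j\geq1}(\beta_j,\beta_j)/2.
\label{energy}
\end{align}
So $F(q)$ is a well-defined power series by Lemma \ref{aff} (3).

\begin{Prop}\label{count}
We have
\begin{align*}
F(q)=\frac{1}{(q^K;q^K)_\infty}\sum_{\bl\in\DUR(A,k)}q^{|\bl|}=\frac{1}{(q^K;q^K)^2_\infty}\sum_{\bl\in\DUR'(A,k)}q^{|\bl|}.
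\end{align*}
\end{Prop}

\begin{proof}
Let $\mathcal{E}$ be the set of pairs $(\bl,\bb)$ such that $\bb$ is a dissection of $\bl$. Fix a configuration $\bb$ satisfying (D1). By Lemma \ref{slack}, the blocks can be filled independently. The $0$-th blocks have the generating function $q^{p_0\cdot\beta_1}/(q)_{p_0}$. For $j\geq1$, the $j$-th blocks have the generating function $q^{p_j\cdot\beta_{j+1}}\qb{p_j+m_j}{m_j}$. Hence $F(q)=\sum_{\mathcal{E}}q^{|\bl|}$.

Let $(\bl,\bb)\in\mathcal{E}$. By Lemma \ref{uniq} and Lemma \ref{slack}, the dissections of $\bl$ are exactly the sequences $(\beta_j+n_j\delta)_{j\geq1}$ with integers $-s_j^-\leq n_j\leq s_j^+$. Thus, forgetting $\bb$ identifies the pairs with all $s^-_j=0$ with $\DUR(A,k)$. It identifies the pairs with all $s^\pm_j=0$ with $\DUR'(A,k)$.

For $j\geq1$, we define two operations $U_j^\pm$ on pairs. Both add $\delta_i$ to each of the first $P_{j,i}$ entries of $\lambda^{(i)}$, for every $i$. In addition, $U_j^+$ adds $\delta$ to $\beta_1,\dots,\beta_{j-1}$, while $U^-_j$ adds $\delta$ to $\beta_1,\dots,\beta_j$. These operations keep the heights and commute with each other. Each of $U_j^\pm$ increases $|\bl|$ by $P_j\cdot\delta=jK$.

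The entries changed by $U^\pm_j$ are those in the blocks $0,\dots,j-1$. So $U_j^\pm$ increases $s^\pm_j$ by $1$ and keeps all the other slacks. By Lemma \ref{slack}, it is a bijection from $\mathcal{E}$ onto the subset where $s_j^\pm\geq1$. Hence, each element of $\mathcal{E}$ is obtained from a unique pair with zero slacks by applying $\prod_j(U^+_j)^{s^+_j}(U^-_j)^{s^-_j}$. Here $(s^+_j)$ and $(s^-_j)$ are arbitrary finitely supported sequences of nonnegative integers, and each contributes a factor $1/(q^K;q^K)_\infty$.
\end{proof}

\section{The fermionic forms}\label{ferm}

\subsection{A calculation in rank one}
For a partition $\omega$, we define an element of $\Q(q)[[x]]$ by
\begin{align*}
R_\omega(x,q)=\sum_{b}x^{|b|}\prod_{j\geq1}\frac{q^{b_j^2-\omega_jb_j}}{(q;q)_{b_j-b_{j+1}}},
\end{align*}
where $b$ runs over the partitions. The following goes back to Hall~\cite{Hal} and Cohen-Lenstra~\cite{CL}.

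\begin{Lem}\label{rankone}
We have $R_\emptyset(x,q)R_\emptyset(x,q^{-1})=1-x$. Moreover, $S_\omega=R_\omega/R_\emptyset$ is a polynomial in $x$ that satisfies $x^{|\omega|}S_\omega(x^{-1},q)=S_\omega(x,q)$.
\end{Lem}

\begin{proof}
Hall's identity~\cite{Hal} states that $R_\emptyset(x,q)=\sum_{n\geq0}x^nq^n/(q;q)_n$. By Euler's formulas, we get $R_\emptyset(x,q)=1/(xq;q)_\infty$ and $R_\emptyset(x,q^{-1})=(x;q)_\infty$. This proves the first claim.

The coefficients of $S_\omega$ are rational functions of $q$. So it is enough to prove the second claim for $q=1/\pi$, where $\pi$ is a prime number. Let $M_b$ be the abelian $\pi$-group such that $\pi^{j-1}M_b/\pi^jM_b$ has order $\pi^{b_j}$ for all $j$. Its length is $|b|$, and (see~\cite[Chapter II, \S1]{Mac})
\begin{align*}
|\Aut M_b|=\prod_jq^{-b_j^2}(q;q)_{b_j-b_{j+1}},\qquad|\Hom(M_\omega,M_b)|=\prod_jq^{-\omega_jb_j}.
\end{align*}
Thus $R_\omega=\sum_Mx^{\len M}|\Hom(M_\omega,M)|/|\Aut M|$, where $M$ runs over the finite abelian $\pi$-groups up to isomorphism.

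Fix two such groups $L$ and $C$. The group $\Aut M$ acts on the set of exact sequences $0\to L\to M\to C\to0$ with stabilizers isomorphic to $\Hom(C,L)$. The orbits, for all $M$ together, correspond to the elements of $\Ext^1(C,L)$, which has the same order as $\Hom(C,L)$. So the number of these sequences, weighted by $1/|\Aut M|$ and summed over $M$, is $1$. An injection $L\to M$ with cokernel isomorphic to $C$ lies in $|\Aut C|$ such sequences. Summing over $C$, we get
\begin{align*}
\sum_M\frac{\#\{\text{injections }L\to M\}}{|\Aut M|}x^{\len M}=x^{\len L}R_\emptyset.
\end{align*}
By sorting the homomorphisms $M_\omega\to M$ according to their kernels, we obtain $S_\omega=\sum_{L'\subseteq M_\omega}x^{|\omega|-\len L'}$. By Pontryagin duality, $M_\omega$ has as many subgroups of length $t$ as of length $|\omega|-t$.
\end{proof}

\subsection{A factorization}
Let $\bw=(w_1,w_2,\dots)$ be a finitely supported sequence in $\Z^I$, and put $|\bw|=\sum_jw_j$. The vacancy vectors of a configuration $\bb$ with respect to $\bw$ are
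\begin{align*}
h_j=\sum_{s=1}^j(w_s-A\beta_s)\qquad(j\geq1).
\end{align*}
For $v\in\Z^I$, the fermionic form is the finite sum
\begin{align}
N(\bw,v)=\sum_{|\bb|=v}\ \prod_{j\geq1}q^{(\beta_j,\beta_j)/2-w_j\cdot\beta_j}\qb{h_j+m_j}{m_j}
\label{Ndef}
\end{align}
over configurations, with no condition on the signs of the $h_j$. It is zero unless $v\geq0$. Writing $x^v=\prod_ix_i^{v_i}$, we also define
\begin{align*}
Z_{\bw}(x,q)=\sum_{\bb}x^{|\bb|}\prod_{j\geq1}\frac{q^{(\beta_j,\beta_j)/2-w_j\cdot\beta_j}}{(q)_{m_j}},
\end{align*}
where $\bb$ runs over all configurations. For symmetric $A$ and $w_2=w_3=\dots=0$, the next result is due to Mozgovoy~\cite{Moz}.

\begin{Prop}\label{fact}
We have $\sum_vN(\bw,v)x^v=Z_{\bw}(x,q)Z_0(x,q^{-1})$.
\end{Prop}

\begin{proof}
By the $q$-binomial theorem, for any $h\in\Z^I$ we have
\begin{align*}
\qb{h+m}{m}=\sum_{m'+m''=m}\frac{q^{h\cdot m''}}{(q)_{m'}(q^{-1})_{m''}},
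\end{align*}
where $m',m''\geq0$. Apply this to each factor in \eqref{Ndef}. Choosing all the decompositions $m_j=m'_j+m''_j$ amounts to writing $\bb=\bb'+\bb''$ as a sum of two configurations. Summation by parts gives $\sum_jh_j\cdot m''_j=\sum_j(w_j-A\beta_j)\cdot\beta''_j$. So the total exponent of $q$ in the numerator is
\begin{align*}
\sum_j\bigl((\beta'_j,\beta'_j)/2-w_j\cdot\beta'_j\bigr)-\sum_j(\beta''_j,\beta''_j)/2,
\end{align*}
and the sums over $\bb'$ and $\bb''$ separate.
\end{proof}

\subsection{Reflections}
Let $e_i\in\Z^I$ be the $i$-th unit vector. It will be important that the next statement makes an assumption on only one component of $\bw$.

\begin{Prop}\label{refl}
Let $i\in I$, and assume that $(w_{1,i},w_{2,i},\dots)$ is a partition. For $v\in\Z^I$ and $\nu=|\bw|-Av$, we have
\begin{align*}
N(\bw,v+(\nu_i+1)e_i)=-N(\bw,v).
\end{align*}
In particular, $N(\bw,v)=0$ if $\nu_i=-1$.
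\end{Prop}

\begin{proof}
Write the product in Proposition \ref{fact} as a sum over $(\bb',\bb'')$. Fix all the components $\beta'_{j,l}$ and $\beta''_{j,l}$ with $l\neq i$, subject to $|\bb'|_l+|\bb''|_l=v_l$. Up to a factor that does not involve $x_i$, the sum over the $i$-th components is
\begin{align}
R_{\omega'}(x_i,q^{d_i})\,R_{\omega''}(x_i,q^{-d_i}),
\label{RRprod}
\end{align}
where
\begin{align*}
\omega'_j=w_{j,i}-\sum_{l\neq i}a_{il}\beta'_{j,l},\qquad\omega''_j=-\sum_{l\neq i}a_{il}\beta''_{j,l}.
\end{align*}
Both are partitions because $a_{il}\leq0$, and $D=|\omega'|+|\omega''|$ is equal to $\nu_i+2v_i$. By Lemma \ref{rankone}, \eqref{RRprod} is $(1-x_i)S(x_i)$ for a polynomial $S$ with $x_i^DS(x_i^{-1})=S(x_i)$. So its coefficients of $x_i^{v_i}$ and $x_i^{D+1-v_i}$ are opposite. Since $D+1-v_i=v_i+\nu_i+1$, the claim follows.
\end{proof}

\subsection{Cancellation of the negative vacancies}
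The following is the identity of the type $M=N$ mentioned in \S\ref{seriesse}.

\begin{Prop}\label{MN}
Assume that $\bw$ is a configuration and that $|\bw|-Av\geq0$. Then the sum \eqref{Ndef} is unchanged if it is restricted to the $\bb$ with $h_j\geq0$ for all $j\geq1$.
\end{Prop}

\begin{proof}
For large $j$, we have $h_j=|\bw|-Av\geq0$. So a configuration that violates the restriction has a largest index $j$ such that $h_j$ has a negative component. Since $|\bb|=v$, the tail $(\beta_{j+1},\beta_{j+2},\dots)$ determines $h_j,h_{j+1},\dots$. We fix such an index $j$ and such a tail. It is enough to show that the terms of \eqref{Ndef} with this tail add up to zero.

For $1\leq s\leq j$, put
\begin{align*}
\tilde\beta_s=\beta_s-\beta_{j+1},\qquad\tilde w_s=w_s-A\beta_{j+1}.
\end{align*}
Complete these to sequences $\tilde\bb$ and $\tilde\bw$ by $\tilde\beta_s=0$ for $s>j$, and by
\begin{align*}
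\tilde w_{j+1}=-h_j-\one,\qquad\tilde w_s=0\quad(s>j+1).
\end{align*}
Then $\tilde\bb$ runs over the configurations with $\tilde\beta_{j+1}=0$ and $|\tilde\bb|=\tilde v$, where $\tilde v=v-j\beta_{j+1}-\sum_{s>j}\beta_s$.

For $s\leq j$, the substitution keeps $m_s$ and $h_s$. It changes $(\beta_s,\beta_s)/2-w_s\cdot\beta_s$ by an amount that depends only on $\bw$ and the tail. Hence our sum is a multiple of the part of $N(\tilde\bw,\tilde v)$ coming from the configurations with $\tilde\beta_{j+1}=0$.

This part is the whole of $N(\tilde\bw,\tilde v)$. Indeed, we have $|\tilde\bw|-A\tilde v=h_j+\tilde w_{j+1}=-\one$. Consider a configuration in $N(\tilde\bw,\tilde v)$ whose last nonzero term has an index $t>j$. Its $t$-th vacancy vector is $-\one$ and its difference $m_t$ is nonzero. So its $t$-th binomial factor vanishes.

Finally, take $i$ with $h_{j,i}<0$. Since $w_{j+1}-A\beta_{j+1}=h_{j+1}-h_j$ and $h_{j+1}\geq0$, we have
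\begin{align*}
\tilde w_{1,i}\geq\dots\geq\tilde w_{j,i}\geq h_{j+1,i}-h_{j,i}>\tilde w_{j+1,i}\geq0.
\end{align*}
Thus, Proposition \ref{refl} applies with $\nu=-\one$ and gives $N(\tilde\bw,\tilde v)=0$.
\end{proof}

\subsection{The Weyl-Kac denominator}
Let $W$ be the Weyl group of $\mathfrak{g}(A)$, with simple reflections $\sigma_i$ and Weyl vector $\rho$. For $\sigma\in W$, put $v_\sigma=\rho-\sigma\rho\in\Z^I_{\geq0}$. This vector is nonzero for $\sigma\neq1$. By the definition of $\sigma_i$ and the $W$-invariance of the bilinear form, we have
\begin{align}
v_{\sigma_i\sigma}=v_\sigma+(1-(Av_\sigma)_i)e_i,\qquad(v_\sigma,v_\sigma)/2=\one\cdot v_\sigma.
\label{vsigma}
\end{align}
The denominator identity~\cite[\S10.4]{Kac} states that
\begin{align}
\sum_{\sigma\in W}\sgn(\sigma)x^{v_\sigma}=\prod_{\alpha\in\Delta_+(A)}(1-x^\alpha)^{\mult\alpha}.
\label{denom}
\end{align}

\begin{Prop}\label{zero}
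We have
\begin{align*}
Z_0(x,q)Z_0(x,q^{-1})=\sum_vN(0,v)x^v=\frac{1}{(x^\delta;x^\delta)_\infty}\sum_{\sigma\in W}\sgn(\sigma)x^{v_\sigma}.
\end{align*}
\end{Prop}

\begin{proof}
The first equality is Proposition \ref{fact}. Let $c(v)$ be the coefficient of $x^v$ in the difference of the two sides of the second one. By Proposition \ref{refl} and \eqref{vsigma}, we have
\begin{align*}
c(v+(1-(Av)_i)e_i)=-c(v)
\end{align*}
for all $i$ and $v$. Also, $c(v)=0$ unless $v\geq0$. Suppose that $c\neq0$, and take $v$ with $c(v)\neq0$ and $\sum_iv_i$ minimal. The displayed relation excludes both $(Av)_i=1$ and $(Av)_i\geq2$. Hence $Av\leq0$, and $v=t\delta$ for some $t\geq0$ by Lemma \ref{aff} (1).

By Proposition \ref{MN}, we may compute $N(0,t\delta)$ from the configurations such that $-A(\beta_1+\dots+\beta_j)\geq0$ for all $j$. By Lemma \ref{aff} (1), these are the configurations with all $\beta_j\in\Z\delta$, and each contributes $1$. So $N(0,t\delta)$ is the number of partitions of $t$.

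By \eqref{vsigma}, we have $v_\sigma\notin\Z\delta$ for $\sigma\neq1$. So the coefficient of $x^{t\delta}$ on the right hand side is the same number. This contradicts $c(t\delta)\neq0$.
\end{proof}

\section{Manifestly positive series}\label{final}

\subsection{The limit along the null root}
Let $\bw=(k,0,0,\dots)$, and put
\begin{align*}
F_t(q)=q^{tK}N(\bw,t\delta)\qquad(t\geq0).
\end{align*}
We expand rational functions of $q$ at $q=0$, and all limits are $q$-adic.

It is convenient to treat the first term of a configuration separately. So we write a configuration as $(\beta_0,\bb)$, where $\bb=(\beta_1,\beta_2,\dots)$ is a configuration and $\beta_0\geq\beta_1$. For $\gamma\in\Z^I$ and $\beta_0=t\delta-\gamma$, we have
\begin{align}
tK+(\beta_0,\beta_0)/2-k\cdot\beta_0=G(\gamma).
\label{first}
\end{align}

\begin{Prop}\label{limone}
We have $\lim_{t\to\infty}F_t(q)=F(q)$.
\end{Prop}

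\begin{proof}
A configuration $(\beta_0,\bb)$ in $N(\bw,t\delta)$ has $\beta_0=t\delta-|\bb|$. Its vacancy vectors are $k-A(\beta_0+\dots+\beta_j)$ for $j\geq0$. Since $A\delta=0$, these are the heights $p_j$ of $\bb$ defined in \eqref{pdef}. By Proposition \ref{MN}, \eqref{first} and \eqref{energy}, we have
\begin{align*}
F_t(q)=\sum_{\bb}\qb{p_0+m_0}{m_0}\prod_{j\geq1}q^{p_{j-1}\cdot\beta_j}\qb{p_j+m_j}{m_j},
\end{align*}
where $m_0=t\delta-|\bb|-\beta_1$, and $\bb$ satisfies (D1) and $m_0\geq0$.

For a fixed $\bb$, all the components of $m_0$ tend to infinity with $t$. So the first factor tends to $1/(q)_{p_0}$. The term of $\bb$ is divisible by $q^{G(|\bb|)}$ in $\Z[[q]]$ for every $t$. By Lemma \ref{aff} (3), we may take the limit term by term.
\end{proof}

\begin{Prop}\label{limtwo}
We have
\begin{align*}
\lim_{t\to\infty}F_t(q)=\frac{1}{\prod_{i\in I}(q^{d_i};q^{d_i})_\infty}\sum_{v\geq0}N(0,v)q^{G(v)}.
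\end{align*}
\end{Prop}

\begin{proof}
Write $Z_0(x,q)=\sum_{\bb}z(\bb)x^{|\bb|}$ as in its definition, and write $Z_0(x,q^{-1})=\sum_{u\geq0}\bar z(u)x^u$. Since the bilinear form is positive semidefinite, we have $z(\bb)\in\Z[[q]]$. The constant term of $Z_0(x,q)$ is $1$, and the right hand side in Proposition \ref{zero} has integer coefficients. Dividing it by $Z_0(x,q)$, we see that $\bar z(u)\in\Z[[q]]$ as well.

By Proposition \ref{fact} and \eqref{first}, we have
\begin{align*}
F_t(q)=\sum_{u,\bb}\frac{\bar z(u)\,z(\bb)\,q^{G(u+|\bb|)}}{(q)_{t\delta-u-|\bb|-\beta_1}},
\end{align*}
where $u\geq0$ and the configuration $\bb$ satisfy $u+|\bb|+\beta_1\leq t\delta$. Each term is divisible by $q^{G(u+|\bb|)}$ in $\Z[[q]]$. So Lemma \ref{aff} (3) again allows us to take the limit term by term. The denominator tends to $\prod_i(q^{d_i};q^{d_i})_\infty$. The sum of $\bar z(u)z(\bb)$ over $u+|\bb|=v$ is $N(0,v)$ by Proposition \ref{fact}.
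\end{proof}

\subsection{A proof of Theorem \ref{series}}
By \eqref{vsigma}, we have $G(v_\sigma+t\delta)=(k+\one)\cdot v_\sigma+tK$. Hence, Proposition \ref{zero} and \eqref{denom} give
\begin{align*}
\sum_{v\geq0}N(0,v)q^{G(v)}
&=\frac{1}{(q^K;q^K)_\infty}\sum_{\sigma\in W}\sgn(\sigma)q^{(k+\one)\cdot v_\sigma}\\
&=\frac{1}{(q^K;q^K)_\infty}\prod_{\alpha\in\Delta_+(A)}\bigl(1-q^{(k+\one)\cdot\alpha}\bigr)^{\mult\alpha}.
\end{align*}
Comparing Proposition \ref{limone} with Proposition \ref{limtwo}, we conclude that $F(q)=\Pi_{A,k}(q)/(q^K;q^K)_\infty$.

\subsection{A proof of Proposition \ref{qdiff}}
Let $p,p',p''\in\mathcal{P}$. Since $\delta_0=1$, there is a unique $b\in\Z^I$ with $Ab=p'-p''$ whose coordinate at the node $0$ vanishes. Put
\begin{align}
T_{p,p',p''}(x)=\sum_{\substack{u\in\Z^I_{\geq0}\\Au=p-2p'+p''}}x^{u_0}q^{p\cdot(u+b)}\qb{p'+u}{u}.
\label{Tdef}
\end{align}
The vectors $u$ in this sum are $u^{\min}+t\delta$ with $t\geq0$, for a fixed $u^{\min}$. Since $p'\geq0$, the summand is $(xq^K)^t$ times a polynomial in $q^t$ over $\Q(x,q)$. Thus, \eqref{Tdef} is a rational function.

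Let $\bb$ occur in $H_{p,p'}$, and put $p''=p_2$. Then $(\beta_2,\beta_3,\dots)$ occurs in $H_{p',p''}$, and $u=m_1$ occurs in \eqref{Tdef} by \eqref{second}. Conversely, any such data determine a configuration that occurs in $H_{p,p'}$. We have $\beta_2=b+\beta_{2,0}\delta$ and $\beta_1=u+\beta_2$. Therefore,
\begin{align*}
x^{\beta_{1,0}}q^{p\cdot\beta_1}=x^{u_0}q^{p\cdot(u+b)}(xq^K)^{\beta_{2,0}},
\end{align*}
and the recursion follows.

\subsection{A proof of Theorem \ref{main}}
Substituting the value of $F(q)$ given by Theorem \ref{series} into Proposition \ref{count} yields both identities.

\end{document}
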